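# A short proof of the minimax detection rates for sparse Gaussian mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verzelen and Arias-Castro determined the minimax rates for detecting a two-component Gaussian mixture whose means differ by a sparse vector, with known or unknown covariance. We give a short proof of their theorem in all its regimes and for the same four tests. The lower bounds use one product prior. The upper bounds use one Gaussian comparison and no chaining. Variable selection follows as a corollary, including the asymmetric case that they left open.

## 1. The theorem

We observe
$$X_i=\mu+\eta_i\Delta+\Sigma^{1/2}Z_i\in\mathbb R^p,\qquad i=1,\dots,n,$$
where the $\eta_i\sim\mathrm{Bernoulli}(\nu)$ and $Z_i\sim N(0,I)$ are independent. The weight $\nu\in(0,1)$ is fixed, $\mu$ is unknown, and $\Delta$ is $s$-sparse. Signal strength is measured by
$$R=\Delta^\top\Sigma^{-1}\Delta\quad(\Sigma\text{ known and invertible}),\qquad R=\frac{\|\Delta\|^4}{\Delta^\top\Sigma\Delta}\quad(\Sigma\succeq0\text{ unknown}).$$
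We test $\Delta=0$ against $R\ge r$. The *risk* of a test is the sum of its two worst-case error probabilities. Put
$$w=\nu(1-\nu),\qquad D=s\log(ep/s),\qquad \zeta=D/n.$$
Then $\max(s,\log p)\le D\le p$, and $\{1,\dots,p\}$ has at most $e^D$ subsets of size at most $s$. Constants $c,C,C_0>0$ are universal, while $c_\nu,C_\nu>0$ depend only on $\nu$. We write $N$ for a standard normal variable and $\phi$ for its density.

Let $W$ be the $n\times p$ matrix with rows $X_i-\bar X$. For known $\Sigma$, define
$$\Lambda_s=\max\{\|W\Sigma^{-1/2}v\|:\ \|v\|=1,\ \Sigma^{1/2}v\text{ is $s$-sparse}\}.$$
For unknown $\Sigma$, define, with $0/0=0$,
$$T_j=\sup_{u\ s\text{-sparse}}\frac{h_j(Wu)}{\|Wu\|},\qquad h_1(y)=\frac{\|y\|_1}{\sqrt n},\qquad h_2(y)=\|y_+\|,$$
where $y_+$ is the coordinatewise positive part. Let $m_1=\sqrt{2/\pi}$ and $m_2=\sqrt{1/2}$.

These are the statistics of [VA]. Their top eigenvalue is $\Lambda_p^2/n$, their sparse eigenvalue is $\Lambda_s^2/n$, and their first-moment statistic is $\sqrt n\,T_1$. Their signed second moment is $2T_2^2-1$, because
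$$\sum_i y_i^2\operatorname{sign}(y_i)=2\|y_+\|^2-\|y\|^2.\tag{1}$$

**Theorem.** Let $n,p\to\infty$, with $1\le s\le p$ arbitrary.

*Known covariance.*

**(a)** The minimax risk tends to 1, already for $\Sigma=I$, if
$$r=o\big(\sqrt{p/n}\big)\quad\text{and}\quad r\le\max\Big\{\sqrt\zeta,\ \frac sn\log\Big(1+\frac{\sqrt{epn}}s\Big)\Big\}.$$

**(b)** The test $\Lambda_p^2/n\ge1+p/n+12\sqrt{p/n}$ has risk tending to 0 if $wr\ge C\sqrt{p/n}$. So does the test $\Lambda_s>\sqrt n+3\sqrt D$ if $wr\ge C\max(\sqrt\zeta,\zeta)$.

*Unknown covariance.* Let $k=4$ if $\nu=1/2$, and $k=3$ otherwise.

**(c)** The minimax risk is at least $1-p^{-1/4}$ if $\log(1+r^k)\le c_\nu\zeta$.

**(d)** Suppose $\zeta\to0$. The test $T_j>m_j+C_0\sqrt\zeta$ has risk tending to 0

- for $j=1$, if $|\nu-\frac12|<\frac16$ and $r\ge C\zeta^{1/4}$;
- for $j=2$, if $\nu\ne\frac12$ and $(w|1-2\nu|)^{2/3}r\ge C\zeta^{1/3}$.

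For known covariance and $p\ge n$, this gives the three rates in Table 1 of [VA]:

- $\sqrt\zeta$ when $s\le n/\log(ep/n)$;
- $\zeta$ when $n/\log(ep/n)\le s\le(np)^{\gamma/2}$, for fixed $\gamma<1$;
- $\sqrt{p/n}$ when $s\ge\sqrt{np}$.

For unknown covariance and $\zeta\to0$, it gives the rate $\zeta^{1/k}$ of their Table 2. For large $\zeta$, part (c) covers $r\le e^{c_\nu\zeta/(2k)}$, which is their exponential lower bound.

## 2. Previous work and what is new

The theorem is the main result of [VA]. In the arXiv numbering, (a) is Proposition 1, (b) is Proposition 2 and the detection part of Proposition 3, (c) contains Propositions 4 and 9, and (d) contains Propositions 6 and 11. I do not treat their auxiliary results on other tests, other metrics or diagonal covariances.

Theirs is the only complete proof I know. Later work treats computational barriers [FLWY], thresholds for spherical noise [BMVVX], clustering [DDW], and dense estimation with a well-conditioned unknown covariance [B].

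The contribution here is the proof.

| Part | Proof in [VA] | Proof here |
|---|---|---|
| (a) | Hypergeometric coupling, moment counting, a multi-case series estimate | A product prior and Hoeffding's lemma |
| (c) | Explicit Gaussian integrals and separate tail decompositions for each regime | Bayes' rule and one inequality for all weights and regimes |
| (b) | A data-dependent test vector and repeated use of Cochran's theorem | Multiplying by the label vector |
| (d) | Two chaining arguments, each with its own increment bounds | Identity (1) and the same lemma as for (b) |

The statement also improves slightly. Part (c) is nonasymptotic and extends the exponential bound to $\nu\neq1/2$. The lower bounds no longer require $s=p$ or $s=o(p)$.

Several ingredients are borrowed. The hard alternatives are those of [VA], and Lemma 3 is a shortened, quantitative form of their one-dimensional calculations. Block priors are classical in sparse estimation [J]. Bounding second moments through sub-Gaussian overlaps is the method of [PWBM]. Lemma 1 plays the role of the hypergeometric random-walk estimate of [CMW]. Hermite expansions for hidden directions appear in [DKS] and [B]. Lemma 2(i) is Chevet's inequality (see [V]), which we reprove.

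We use Hoeffding's lemma, elementary facts about nets, and three classical results. For the first two, see [BLM].

- **Gaussian concentration.** If $f$ is 1-Lipschitz and $g$ is a standard Gaussian vector, each tail of $f(g)-\mathbb Ef(g)$ beyond $x$ has probability at most $e^{-x^2/2}$. Also $\operatorname{Var}f(g)\le1$, so for $f\ge0$ the mean is within 1 of $(\mathbb Ef(g)^2)^{1/2}$.
- **Sudakov–Fernique.** If two centered Gaussian processes satisfy $\mathbb E(A_i-A_j)^2\le\mathbb E(B_i-B_j)^2$ for all $i,j$, then $\mathbb E\sup A\le\mathbb E\sup B$.
- **Mehler's formula.** For $|z|<1$, the standard bivariate normal density with correlation $z$ is
$$\phi_z(x,y)=\phi(x)\phi(y)\sum_{j\ge0}\mathrm{He}_j(x)\mathrm{He}_j(y)\frac{z^j}{j!}.$$
The Hermite polynomials $\mathrm{He}_j$ begin $1,\ x,\ x^2-1,\ x^3-3x$.

## 3. Lower bounds

Put a prior on the alternative, and let $L$ be the resulting likelihood ratio against an i.i.d. $N(0,I)$ sample. Every test has risk at least
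$$1-\tfrac12\mathbb E_0|L-1|\ \ge\ 1-\tfrac12\sqrt{\mathbb E_0L^2-1}.\tag{2}$$

Call $U$ *$\sigma^2$-sub-Gaussian* if $\mathbb Ee^{\lambda U}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$. In that case, with $N$ independent of $U$ and $0\le2\alpha\sigma^2<1$,
$$\mathbb Ee^{\alpha U^2}=\mathbb Ee^{\sqrt{2\alpha}\,NU}\le\mathbb Ee^{\alpha\sigma^2N^2}=(1-2\alpha\sigma^2)^{-1/2}.\tag{3}$$

### The prior

Fix $s$ disjoint blocks of $m=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. Draw a unit vector $v$ by placing one entry $\pm s^{-1/2}$ in each block, with independent uniform positions and signs. Let $v'$ be an independent copy and put $\rho=\langle v,v'\rangle$.

Then $s\rho$ is a sum of $s$ independent variables. Each equals $1$ or $-1$ with probability $1/(2m)$ apiece, and is 0 otherwise. Hence
$$\mathbb E\rho^2=\frac1{sm}\le\frac2p,\qquad \mathbb Ee^{\lambda s\rho}=\Big(1+\frac{\cosh\lambda-1}m\Big)^s.\tag{4}$$

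**Lemma 1.** $\mathbb E\big[|\rho|\,e^{D\rho^2/8}\big]\le\sqrt{6/p}$.

*Proof.* Let $\ell=1+\log m$. The binomial theorem gives $\ell^j/j!\le\sum_i(\log m)^i/i!=m$. Since $(2j)!\ge2^j(j!)^2$,
$$1+\frac{\cosh\lambda-1}m=1+\sum_{j\ge1}\frac{\lambda^{2j}}{m(2j)!}\le\sum_{j\ge0}\frac{\lambda^{2j}}{(2\ell)^jj!}=e^{\lambda^2/(2\ell)}.$$
So $\rho$ is $1/(s\ell)$-sub-Gaussian. As $D\le s(\ell+\log2)\le1.7s\ell$, (3) gives $\mathbb Ee^{D\rho^2/4}\le0.15^{-1/2}<3$. Now apply Cauchy–Schwarz and (4). ∎

### Proof of (a)

Take $X_i=\sqrt r(\eta_i-\nu)v+Z_i$, for which $R=r$. The likelihood ratios of two Gaussian shifts $M,M'$ have inner product $e^{\langle M,M'\rangle}$ under the null. Therefore
$$\mathbb E_0L^2=\mathbb Ee^{rU\rho},\qquad U=\sum_{i=1}^n(\eta_i-\nu)(\eta_i'-\nu),$$
where $\eta'$ is an independent copy of $\eta$. The summands are centered and lie in an interval of length at most 1. So $|U|\le n$, and $U$ is $n/4$-sub-Gaussian by Hoeffding's lemma. The two terms of the maximum in (a) correspond to the two orders of integration.

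If $r\le\sqrt\zeta$, integrate $U$ first. By $e^x-1\le\sqrt x\,e^x$ and Lemma 1,
$$\mathbb E_0L^2-1\le\mathbb Ee^{nr^2\rho^2/8}-1\le r\sqrt{n/8}\ \mathbb E\big[|\rho|e^{D\rho^2/8}\big]\le r\sqrt{n/p}\to0.$$

Otherwise, put $x=rn/s$ and $A=\sqrt{epn}/s$. The hypotheses say that $e^x-1\le A$ and $x/A\to0$. Integrate $\rho$ first, using (4) with $\lambda=rU/s\in[-x,x]$ and $\cosh\lambda-1\le\lambda^2e^x/2$. This gives
$$\mathbb E_0L^2\le\mathbb Ee^{\beta U^2/n},\qquad\beta=\frac{nr^2e^x}p=\frac{x^2e^{x+1}}{A^2}.$$
Since $xe^{2x/3}\le3(e^x-e^{2x/3})\le3A$, we have $\beta\le C\sqrt{x/A}\to0$. So $\mathbb E_0L^2\to1$ by (3). In both cases (2) finishes the proof. ∎

### Proof of (c)

Let $\omega=(\eta_1-\nu)/\sqrt w$ and $q=wr/(1+wr)$. Given $v$, take the observations to be independent copies of
$$\sqrt q\,\omega v+(I-qvv^\top)^{1/2}Z,\qquad Z\sim N(0,I).$$
This alternative has $R=q/(w(1-q))=r$.

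*The second moment.* Put $Y_v=\sqrt q\langle v,Z\rangle+\sqrt{1-q}\,N$, with $N$ independent of $Z$. Let $\pi_v(\cdot\mid x)$ be its density given $Z=x$. The law of $Z$ given $Y_v=y$ is $N(\sqrt q\,yv,\,I-qvv^\top)$, which is the law of an observation given $\omega=y$. By Bayes' rule, its density with respect to $N(0,I)$ is $x\mapsto\pi_v(y\mid x)/\phi(y)$.

Build $Y_{v'}$ from the same $Z$ and an independent $N'$. Then $\mathbb E_Z[\pi_v(y\mid Z)\pi_{v'}(y'\mid Z)]$ is the joint density of $(Y_v,Y_{v'})$, namely $\phi_{q\rho}(y,y')$. With $\omega'$ an independent copy of $\omega$, we get
$$\mathbb E_0L^2=\mathbb E\big[K(q\rho)^n\big],\qquad K(z)=\mathbb E\frac{\phi_z(\omega,\omega')}{\phi(\omega)\phi(\omega')}=\sum_{j\ge0}\big(\mathbb E\,\mathrm{He}_j(\omega)\big)^2\frac{z^j}{j!}.$$

*A bound on $K$.* We have $\mathbb E\omega=0$ and $\mathbb E\omega^2=1$, and also $\mathbb E\omega^3=0$ if $\nu=1/2$. So the terms with $1\le j<k$ vanish, and $K(z)\le1+C_\nu|z|^k$ for $|z|\le1/2$. For $1/2\le|z|<1$, the trivial bound $\phi_z\le(1-z^2)^{-1/2}$ gives $K(z)\le C_\nu/(1-|z|^k)$. After enlarging $C_\nu$,
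$$\log K(z)\le-C_\nu\log(1-|z|^k)\qquad\text{for all }|z|<1.$$
The function $-\log(1-x)$ is convex and vanishes at 0, and $q^k\le r^k/(1+r)^k\le r^k/(1+r^k)$. Hence
$$\log K(q\rho)\le-C_\nu|\rho|^k\log(1-q^k)\le C_\nu|\rho|^3\log(1+r^k).\tag{5}$$

Take $c_\nu=1/(8C_\nu)$. By (5), convexity of the exponential, and Lemma 1,
$$\mathbb E_0L^2-1\le\mathbb Ee^{D|\rho|^3/8}-1\le\mathbb E\big[|\rho|(e^{D\rho^2/8}-1)\big]\le\sqrt{6/p}.$$
Now apply (2). ∎

## 4. Upper bounds

Let $\Pi$ be the orthogonal projection of $\mathbb R^n$ onto $\mathbf 1^\perp$, and put $\xi=\Pi\eta$. Then
$$W=\xi\Delta^\top+\Pi G\Sigma^{1/2},$$
where $G$ is an $n\times p$ standard Gaussian matrix. Below, $g\sim N(0,I_n)$.

We condition on the labels. After possibly changing the signs of both $\xi$ and $\Delta$, a fraction $a\le1/2$ of the entries of $\xi$ equal $b=1-a$, and the rest equal $-a$. Thus $\|\xi\|^2=nab$. By the law of large numbers, with probability tending to 1,
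$$ab\ge w/2,\qquad b-a\ge|1-2\nu|/2,\qquad\text{and }\ a\ge\tfrac13\ \text{ if }\ |\nu-\tfrac12|<\tfrac16.\tag{6}$$
Fix labels satisfying (6).

Each of $\|\cdot\|$, $h_1$ and $h_2$ has the form
$$h(y)=\max_{\alpha\in\mathcal A}\langle\alpha,y\rangle$$
for a compact subset $\mathcal A$ of the unit ball. The sets are the ball itself, $\{\pm n^{-1/2}\}^n$, and the nonnegative part of the ball. In particular, all three functions are convex and 1-Lipschitz, and one lemma controls every test under the null.

**Lemma 2.** Let $h$ be such a function.

(i) If $V$ is the unit sphere of a $d$-dimensional subspace of $\mathbb R^p$, then with probability at least $1-e^{-x^2/2}$,
$$\max_{v\in V}h(\Pi Gv)\le\mathbb Eh(g)+\sqrt d+x.$$

(ii) If $V$ is a union of at most $e^D$ such spheres with $d\le s$, then with probability at least $1-3e^{-D}$,
$$\max_{v\in V}h(\Pi Gv)\le\mathbb Eh(g)+3\sqrt D,\qquad\min_{v\in V}\|\Pi Gv\|^2\ge n-C(\sqrt{nD}+D).$$

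*Proof.* (i) On $\Pi\mathcal A\times V$, compare $\langle\alpha,Gv\rangle$ with $\langle\alpha,g\rangle+\langle v,g'\rangle$, where $g'\sim N(0,I_p)$ is independent of $g$. The mean squared increment of the second process exceeds that of the first by
$$2(1-\langle\alpha,\alpha'\rangle)(1-\langle v,v'\rangle)\ge0.$$
By Sudakov–Fernique, the expected maximum is at most $\mathbb Eh(\Pi g)+\sqrt d$. Since $\Pi g=\mathbb E[g\mid\Pi g]$, Jensen's inequality gives $\mathbb Eh(\Pi g)\le\mathbb Eh(g)$. The maximum is 1-Lipschitz in $G$, so concentration applies.

(ii) The first bound follows from (i) with $x=2\sqrt D$ and a union bound. For the second, take a $\frac14$-net of size at most $9^s$ in each sphere. There are at most $e^{4D}$ net points in total. By concentration with $x=\sqrt{10D}$, all of them satisfy $\big|\|\Pi Gv\|-\sqrt n\big|\le6\sqrt D$, except with probability $2e^{-D}$. The maximum modulus of a quadratic form on a sphere is at most twice its maximum modulus on a $\frac14$-net. Apply this to $\|\Pi Gv\|^2-n\|v\|^2$. ∎

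### Proof of (b)

Put $d_-=\min(n,p)$, $d_+=\max(n,p)$, $\theta=\Sigma^{-1/2}\Delta$, and $M=W\Sigma^{-1/2}=\xi\theta^\top+\Pi G$.

*Null.* With probability tending to 1, Lemma 2(ii) gives $\Lambda_s\le\sqrt n+3\sqrt D$, and Lemma 2(i) with $x=\sqrt{d_-}$ gives
$$\Lambda_p^2\le\big(\sqrt{d_+}+2\sqrt{d_-}\big)^2\le n+p+7\sqrt{np}.$$
So both tests accept.

*Alternative.* Let $B=\|\xi\|^2\|\theta\|^2\ge nwr/2$. The variables
$$\|M\theta\|/\|\theta\|\qquad\text{and}\qquad\|M^\top\xi\|/\|\xi\|$$
are 1-Lipschitz in $G$, with second moments $n-1+B$ and $p+B$. The first is at most $\Lambda_s$, and both are at most $\Lambda_p$. By concentration,
$$\Lambda_s\ge\sqrt{n+B}-4\sqrt D,\qquad\Lambda_p\ge\sqrt{d_++B}-3\sqrt{d_-},$$
except with probabilities $e^{-2D}$ and $e^{-d_-/2}$ respectively.

The sparse test therefore rejects if $B>14\sqrt{nD}+49D$. If $B\ge120\sqrt{np}$, then $\Lambda_p\ge\sqrt{d_+}+7\sqrt{d_-}$, so $\Lambda_p^2\ge n+p+14\sqrt{np}$ and the other test rejects. For large $C$, the hypotheses of (b) imply these conditions on $B$. ∎

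### Proof of (d)

Let $\varepsilon$ be a uniformly chosen entry of $\xi$, so that $\varepsilon=b$ with probability $a$ and $\varepsilon=-a$ with probability $b$. For $t\ge0$, put $Y=t\varepsilon+N$ with $N$ independent, so that $\mathbb EY^2=1+abt^2$. The population versions of the two ratios are
$$f_1(t)=\frac{\mathbb E|Y|}{\sqrt{\mathbb EY^2}},\qquad f_2(t)=\sqrt{\frac{\mathbb EY_+^2}{\mathbb EY^2}}.$$

**Lemma 3.** We have $f_2(t)\ge m_2+c\,ab(b-a)\min(t,1)^3$. If $a\ge1/3$, then $f_1(t)\ge m_1+c\min(t,1)^4$.

*Proof.* Write $\psi(x)=\mathbb E\operatorname{sign}(x+N)=2\int_0^x\phi$.

The function $H(t)=\mathbb E[Y|Y|]$ has $H(0)=H'(0)=0$ and
$$H''(t)=2\mathbb E[\varepsilon^2\operatorname{sign}Y]=2ab\,[b\psi(bt)-a\psi(at)]\ge2ab(b-a)\psi(t/2).$$
Integrating twice gives $H(t)\ge c\,ab(b-a)t^2\min(t,1)$. The first claim follows because $2f_2^2-1=H/\mathbb EY^2\ge H/(1+t^2)$ and $f_2\le1$.

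Now let $F(t)=\mathbb E|Y|$. Using $|Y|=(t\varepsilon+N)\operatorname{sign}Y$ and $\mathbb E[N\operatorname{sign}(x+N)]=2\phi(x)$,
$$F'=ab\,[\psi(at)+\psi(bt)],\qquad F=tF'+2b\phi(at)+2a\phi(bt).$$
Hence $f_1'(t)=2abt\,(1+abt^2)^{-3/2}Q$, where
$$\begin{aligned}Q&=\int_0^a\phi(tx)\,dx+\int_0^b\phi(tx)\,dx-b\phi(at)-a\phi(bt)\\&=2\int_0^a[\phi(tx)-\phi(ta)]\,dx+\int_a^b[\phi(tx)-\phi(tb)]\,dx+(2a-b)[\phi(ta)-\phi(tb)].\end{aligned}$$
If $a\ge1/3$, all three terms are nonnegative, and the first is at least $\frac23a^3t^2\phi(ta)$. So $f_1'\ge0$ everywhere and $f_1'(t)\ge ct^3$ on $[0,1]$. Finally, $f_1(0)=m_1$. ∎

*Null.* By homogeneity, $T_j=\sup_{v\in V}h_j(\Pi Gv)/\|\Pi Gv\|$, where $V$ consists of the unit vectors in the subspaces $\Sigma^{1/2}\mathbb R^S$ with $|S|=s$. Also $\mathbb Eh_j(g)\le m_j\sqrt n$. For every $\Sigma$ and small $\zeta$, Lemma 2(ii) gives
$$T_j\le\frac{m_j+3\sqrt\zeta}{(1-C\sqrt\zeta)^{1/2}}\le m_j+C_0\sqrt\zeta,$$
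except with probability $3e^{-D}$. This defines $C_0$.

*Alternative.* Take $u=\Delta/\sqrt{\Delta^\top\Sigma\Delta}$. Then $Wu=t\xi+\Pi g$, with $t=\sqrt R$ and $g=G\Sigma^{1/2}u$. The vector $y=t\xi+g$ satisfies
$$\mathbb Eh_1(y)=\sqrt n\,\mathbb E|Y|,\qquad\mathbb Eh_2(y)^2=n\,\mathbb EY_+^2,\qquad\mathbb E\|y\|^2=n\,\mathbb EY^2,$$
and $\|y-Wu\|$ is distributed as $|N|$. By concentration, except with probability $Ce^{-2D}$, the numbers $h_1(Wu)$, $h_2(Wu)$ and $\|Wu\|$ are within $5\sqrt D$ of $\sqrt n\,\mathbb E|Y|$, $\sqrt{n\mathbb EY_+^2}$ and $\sqrt{n\mathbb EY^2}$ respectively. Since $\mathbb EY^2\ge1$ and $f_j\le1$,
$$T_j\ge f_j(\sqrt R)-10\sqrt\zeta.$$
If $\Delta^\top\Sigma\Delta=0$, then $W\Delta=\|\Delta\|^2\xi$, and this inequality holds with $f_j(\infty)=\lim_{t\to\infty}f_j(t)$.

By Lemma 3 and (6), the first test rejects when $\min(r,1)^2\ge C\sqrt\zeta$. The second rejects when $w|1-2\nu|\min(r,1)^{3/2}\ge C\sqrt\zeta$. As $\zeta\to0$, these conditions follow from the hypotheses of (d). The theorem is proved. ∎

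**Remark (bounded $p$).** The proof of (d) works with any $D\ge s\log(ep/s)$ such that $D\to\infty$ and $D=o(n)$. Letting $D$ grow slowly gives (d) for bounded $p$ too, with "$\gg$" in place of "$\ge C$". This change is necessary: by (5), $\mathbb E_0L^2$ stays bounded when $nr^k$ does, and then the risk cannot tend to 0.

## 5. Variable selection from detection

Let $J=\operatorname{supp}\Delta\neq\emptyset$. Use the test based on $\Lambda_s$, $T_1$ or $T_2$, under the corresponding assumptions on $\nu$ and $\zeta$. Let $r_*$ be its rate: $\max(\sqrt\zeta,\zeta)$, $\zeta^{1/4}$ or $\zeta^{1/3}$.

Define $\hat J$ as **a smallest set of variables whose deletion makes the test accept**. The threshold is unchanged after deletion, and a known $\Sigma$ is replaced by its remaining principal submatrix. The test accepts if no variables remain.

Put $\tau=\max_J|\Delta_j|/\min_J|\Delta_j|$. Let $\kappa$ be the ratio of the largest to the smallest value of $x^\top Ax$ over $2s$-sparse unit vectors. Here $A=\Sigma$ if the covariance is unknown, and $A=\Sigma^{-1}$ if it is known.

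**Corollary.** As $n,p\to\infty$, with probability tending to 1,
$$\frac{|\hat J\,\triangle\,J|}{|J|}\le C_\nu\,\kappa\tau^2\,\frac{r_*}R.$$

*Proof.* Deleting $J$ leaves a null sample. So with probability tending to 1 we have $|\hat J|\le|J|\le s$, and hence $|\hat J\triangle J|\le2|J\setminus\hat J|$.

For $|S|\le s$, let $R_S$ be the signal strength after deleting $S$, with $R_S=0$ if $S\supseteq J$. If $R_S\ge C_\nu r_*$ and (6) holds, Section 4 shows that the test accepts with probability at most $Ce^{-2D}$. There are at most $e^D$ sets $S$. So $R_{\hat J}<C_\nu r_*$ with probability tending to 1.

It remains to check that
$$\frac{R_S}R\ge\frac{\|\Delta_{S^c}\|^2}{\kappa\|\Delta\|^2}\ge\frac{|J\setminus S|}{\kappa\tau^2|J|}.$$
For unknown covariance this is immediate from the definitions. For known covariance, the Schur complement formula gives $R_S=\min\{x^\top\Sigma^{-1}x:\ x_{S^c}=\Delta_{S^c}\}$. Every such $x$ is $2s$-sparse and has $\|x\|\ge\|\Delta_{S^c}\|$, which gives the same bound. ∎

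Thus selection is consistent when $R\gg r_*$ and $\kappa,\tau$ are bounded. With a different estimator, this recovers the guarantee of [VA, Proposition 7] and removes its restriction $R\ll1$. It also gives selection at the rate $\zeta^{1/3}$ for $\nu\ne1/2$, which they did not obtain.

For known covariance, the selection part of Proposition 3 in the arXiv version of [VA] bounds $\kappa$ for $\Sigma$ rather than $\Sigma^{-1}$. That hypothesis is insufficient. Take $s=1$, $\Sigma=I-(1-\delta)\mathbf 1\mathbf 1^\top/p$ with $0<\delta<1$, and $\Delta=e_1/n$ or $e_2/n$. The ratio for $\Sigma$ is at most $(1-2/p)^{-1}$, and $R\ge1/(n^2p\delta)$ can be made arbitrarily large. But $e_1-e_2\perp\mathbf 1$, so the two sample laws have Kullback–Leibler divergence at most $1/n$. No selector is consistent for both.
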